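\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Cycl}{Cycl}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\title{Cyclicity of period annuli without principalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
By a theorem of Gavrilov, the cyclicity of an open period annulus under a
multi-parameter analytic deformation, if finite, is attained along an analytic
curve in the parameter space. We give a short proof which needs no Bautin ideal,
no blow-up and no subanalytic sets. The positions of the limit cycles are treated
as additional parameters, and a single curve selection yields the result. The
curve selection is proved too, from the theorems of Weierstrass,
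Tarski--Seidenberg and Puiseux.
\end{abstract}

\section{Statement of the result}

Consider a plane vector field $X_0$ with an open period annulus $\Pi$, that is, an
open annular domain filled by periodic orbits. Let $X_\lambda$,
$\lambda\in(\R^n,0)$, be a deformation of $X_0$, analytic in the phase variables
and in $\lambda$. The \emph{cyclicity} $\Cycl(\Pi,X_\lambda)$ counts the limit
cycles which can be born from compact parts of $\Pi$ (Definition~\ref{cyc}).
Our aim is a simple proof of the main result of \cite{gav}.

\begin{theorem}[Gavrilov]\label{main}
Assume that $\Cycl(\Pi,X_\lambda)<\infty$. Then some analytic germ
$(\R,0)\to(\R^n,0)$, $\varepsilon\mapsto\lambda(\varepsilon)$, satisfies
$$
\Cycl(\Pi,X_{\lambda(\varepsilon)})=\Cycl(\Pi,X_\lambda).
$$
\end{theorem}

This is what allows one to estimate the cyclicity of a multi-parameter family by
the zeros of Poincar\'e--Pontryagin (Melnikov) functions, which are attached to
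one-parameter families.

For a single periodic orbit such an estimate is due to Roussarie \cite{rous01},
who also suggested the use of curve selection. For curves of maximal cyclicity in
that case see Caubergh \cite{cau} and Caubergh and Dumortier \cite{cd}. The proof
of Theorem~\ref{main} in \cite{gav} has to deal with the fact that the
displacement function $\delta(u,\lambda)$ vanishes identically at $\lambda=0$. It
principalizes the Bautin ideal by Hironaka's theorem, divides $\delta$ by the
generator, prepares the quotient along a whole interval, describes the bifurcation
locus by discriminants and resultants, and then selects a curve. The later outline
of Fran\c{c}oise, Gavrilov and Xiao \cite[\S1]{fgx} has the same plan, with a
blow-up of the ideal and a curve selection in a subanalytic set.

These arguments describe the set of parameters for which $X_\lambda$ has $N$ limit
cycles. We avoid this set altogether. As $\delta$ is analytic in $u$, a point $u$
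is an isolated zero of $\delta(\cdot,\lambda)$ exactly when
$$
\delta(u,\lambda)=0 \quad\text{and}\quad \delta(v,\lambda)\neq0
\ \text{ for some } v .
$$
We keep $u$ and $v$ as coordinates, one pair for each cycle, and select the curve
in $\R^{n+2N}$. There the conditions are plain analytic equations and
inequalities, and the vanishing of $\delta(\cdot,0)$ does no harm. The study of
$\{\delta=0\}$ as an analytic set in the variables $(u,\lambda)$ goes back to
Fran\c{c}oise and Pugh \cite{fp}, and auxiliary points are a standard device in
subanalytic geometry \cite{bm}. Our observation is that they need not be
eliminated. Of the steps listed above only the last one remains, and we include
its proof.

Section~\ref{digression} contains the classical material, and
section~\ref{proof} the proof of Theorem~\ref{main}. In section~\ref{remarks} we
show that neither curve selection nor the finiteness assumption can be
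dispensed with.

\section{Digression}\label{digression}

Signs take values in $\{-1,0,1\}$. Note that a real analytic germ in one variable
$t$ has constant sign for small $t>0$.

\subsection{Three classical theorems}

Apart from basic properties of plane flows, we use only the following facts.

\begin{description}
\item[Weierstrass \cite{ruiz}.] Let $f(z,y)$ be a real analytic germ at
$0\in\R^{m-1}\times\R$ with $f(0,y)\not\equiv0$. Then $f$ is the product of a real
analytic germ which is non-zero at $0$ and of a \emph{Weierstrass polynomial}
$y^d+a_1(z)y^{d-1}+\dots+a_d(z)$, where $d\geq0$ and the $a_j$ are real analytic
germs vanishing at $0$.

\item[Tarski--Seidenberg {\cite[\S1.4]{bcr}}.] Let $P_1,\dots,P_s$ be real
polynomials in $(c,y)\in\R^D\times\R$, and let $\sigma_1,\dots,\sigma_s$ be signs.
There are finitely many real polynomials $Q_j(c)$ whose signs at $c$ determine
whether the system $\sign P_i(c,y)=\sigma_i$, $1\leq i\leq s$, has a solution
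$y\in\R$.

\item[Puiseux {\cite[Ch.~7]{fischer}}.] For every Weierstrass polynomial $P(t,y)$,
$t\in(\R,0)$, there are an integer $q\geq1$ and convergent series
$r_j\in\C\{t\}$, $r_j(0)=0$, such that $P(t^q,y)=\prod_j\,(y-r_j(t))$.
\end{description}

\subsection{Curve selection}

The next lemma is the classical curve selection lemma, see \cite{bc,loj,milnor}.
We claim no novelty for it, nor for the method of eliminating one variable by
Weierstrass preparation and Tarski--Seidenberg, which is that of
\L{}ojasiewicz \cite{loj}; compare \cite{bm,dd}.

\begin{lemma}\label{csl}
Let $f_1,\dots,f_s$ be real analytic near $0\in\R^m$. Suppose that $x^k\to0$ and
that $\sign f_i(x^k)=\sigma_i$ for all $i$ and $k$. Then there is an analytic germ
$x:(\R,0)\to(\R^m,0)$ such that $\sign f_i(x(t))=\sigma_i$ for all $i$ and all
small $t>0$.
\end{lemma}

\noindent\textbf{Proof.} We use induction on $m$, the case $m=0$ being trivial.
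Discard the $f_i$ whose germ is zero, and choose linear coordinates
$x=(z,y)\in\R^{m-1}\times\R$ in which the product of the remaining germs is not
identically zero on the $y$-axis. A germ which is non-zero at $0$ has constant
sign near $0$. After adjusting the $\sigma_i$ and dropping finitely many $x^k$, we
may therefore assume that the $f_i$ are Weierstrass polynomials in $y$. Let $c(z)$
be the list of their coefficients.

By Tarski--Seidenberg, the solvability in $y\in\R$ of
\begin{equation}\label{signs}
\sign f_i(z,y)=\sigma_i,\qquad 1\leq i\leq s,
\end{equation}
depends only on the signs of finitely many analytic germs $Q_j(c(z))$. Write
$x^k=(z^k,y^k)$ and pass to a subsequence along which the signs of the
$Q_j(c(z^k))$ are constant. By induction the same signs occur along an analytic
curve $z(t)$, $z(0)=0$, for small $t>0$. The system (\ref{signs}) is solvable for
$z=z^k$, and hence also for $z=z(t)$.

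It remains to choose the solution analytically. Apply Puiseux's theorem to
$y\prod_i f_i(z(t),y)$, replace $t$ by $t^q$, and let $\rho_j(t)$ be the real
parts of the roots, for real $t$. These are real analytic germs vanishing at $0$.
For a fixed small $t>0$, the points $\rho_j(t)$ cut $\R$ into open intervals on
which all $f_i(z(t),\cdot)$ have constant sign. The finite list
$$
\tfrac12\bigl(\rho_j(t)+\rho_l(t)\bigr),\qquad \rho_j(t)\pm t
$$
contains every cut point (take $l=j$) and a point of every interval. So it
contains a solution of (\ref{signs}) with $z=z(t)$. As the list is finite, one of
its members $y(t)$ is a solution for arbitrarily small values of $t>0$. The germs
$f_i(z(t),y(t))$ are analytic, so they have the signs $\sigma_i$ for all small
$t>0$. Take $x(t)=(z(t),y(t))$. $\Box$

\subsection{Cyclicity and displacement functions}\label{displ}

A limit cycle is an isolated periodic orbit. We use the same notion of cyclicity
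as \cite{gav,rous98}.

\begin{definition}\label{cyc}
For a compact invariant set $K$ of $X_0$, $\Cycl(K,X_\lambda)$ is the least
$N\leq\infty$ such that some fixed neighborhood of $K$ contains at most $N$ limit
cycles of $X_\lambda$ for all sufficiently small $\lambda$. The number
$\Cycl(\Pi,X_\lambda)$ is the supremum of $\Cycl(K,X_\lambda)$ over all such
$K\subset\Pi$.
\end{definition}

Thus, for an integer $N$, the inequality $\Cycl(K,X_\lambda)\geq N$ means that
there is a sequence $\lambda^k\to0$ such that $X_{\lambda^k}$ has $N$ distinct
limit cycles in the $1/k$-neighborhood of $K$.

Let $\Gamma$ be a periodic orbit of $X_0$. Take a short segment $\Sigma$
transversal to $X_0$ at a point of $\Gamma$, with an affine coordinate $u$
vanishing at this point. For some $\eta>0$ the first return map
$u\mapsto u+\delta(u,\lambda)$ of $X_\lambda$ to $\Sigma$ is defined and analytic
for $|u|<\eta$, $\|\lambda\|<\eta$. Two standard properties will be needed. The
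first holds because a periodic orbit in the plane meets a transversal segment at
most once, and the second by continuity of the flow.

\begin{itemize}
\item[(a)] The zeros of $\delta(\cdot,\lambda)$ correspond bijectively to the
periodic orbits of $X_\lambda$ which meet $\Sigma$ in $|u|<\eta$. Such an orbit is
a limit cycle if and only if the zero is isolated. By analyticity this is
equivalent to $\delta(\cdot,\lambda)\not\equiv0$, and in that case the points where
$\delta(\cdot,\lambda)\neq0$ are dense in $(-\eta,\eta)$.
\item[(b)] If $\lambda^k\to0$ and $p^k\to p\in\Gamma$, then for large $k$ the orbit
of $X_{\lambda^k}$ through $p^k$ meets $\Sigma$ at a point $u^k$, with $u^k\to0$.
The periodic orbit corresponding to a zero $(u,\lambda)$ of $\delta$ tends to
$\Gamma$ when $(u,\lambda)\to(0,0)$.
\end{itemize}

\section{Proof}\label{proof}

Put $N=\Cycl(\Pi,X_\lambda)$. Restriction to a curve cannot increase the
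cyclicity, so we may assume $N\geq1$ and need only find a curve with cyclicity at
least $N$.

Being finite, the supremum in Definition~\ref{cyc} is attained at some compact
$K\subset\Pi$. Hence there are parameters $\lambda^k\to0$ and distinct limit cycles
$\gamma_1^k,\dots,\gamma_N^k$ of $X_{\lambda^k}$ in the $1/k$-neighborhood of $K$.
Pick $p_i^k\in\gamma_i^k$ and pass to a subsequence such that $p_i^k\to p_i\in K$
for each $i$. Let $\Gamma_i\subset\Pi$ be the periodic orbit of $X_0$ through
$p_i$. Choose a segment $\Sigma_i$ and a displacement function $\delta_i$ for
$\Gamma_i$ as in section~\ref{displ}, making the same choice for $i$ and $j$ when
$\Gamma_i=\Gamma_j$.

By (b), for large $k$ the cycle $\gamma_i^k$ meets $\Sigma_i$ at a point $u_i^k$,
with $u_i^k\to0$. By (a), there is a $v_i^k$ with $|v_i^k|<1/k$ and
$\delta_i(v_i^k,\lambda^k)\neq0$. The points $(\lambda^k,u^k,v^k)$ then tend to
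the origin of $\R^n\times\R^N\times\R^N$ and solve the analytic system
\begin{equation}\label{system}
\left\{
\begin{array}{ll}
\delta_i(u_i,\lambda)=0, & 1\leq i\leq N,\\
\delta_i(v_i,\lambda)\neq0, & 1\leq i\leq N,\\
u_i-u_j\neq0, & \text{whenever } i\neq j \text{ and } \Gamma_i=\Gamma_j .
\end{array}
\right.
\end{equation}
Along a subsequence the left-hand sides have constant signs. Lemma~\ref{csl} gives
an analytic curve $(\lambda(\varepsilon),u(\varepsilon),v(\varepsilon))$, passing
through the origin at $\varepsilon=0$, which solves (\ref{system}) for all small
$\varepsilon>0$.

For these $\varepsilon$, the first line of (\ref{system}) says that
$X_{\lambda(\varepsilon)}$ has a periodic orbit $\gamma_i(\varepsilon)$ through the
point $u_i(\varepsilon)$ of $\Sigma_i$. By the second line and (a) it is a limit
cycle, and by (b) it tends to $\Gamma_i$ as $\varepsilon\to0$. Let $i\neq j$. If
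$\Gamma_i=\Gamma_j$, then $\gamma_i(\varepsilon)\neq\gamma_j(\varepsilon)$ by the
third line and (a). If $\Gamma_i\neq\Gamma_j$, the two cycles tend to disjoint
compact sets, so again they differ for small $\varepsilon$. Therefore
$$
\Cycl(\Pi,X_{\lambda(\varepsilon)})\geq
\Cycl(\Gamma_1\cup\dots\cup\Gamma_N,X_{\lambda(\varepsilon)})\geq N,
$$
as required. $\Box$

\section{Concluding Remarks}\label{remarks}

The only property of $\Pi$ used above is that each of its points lies on a
periodic orbit of $X_0$. Theorem~\ref{main} thus holds for any union of periodic
orbits, for instance for the simultaneous cyclicity of several annuli. Moreover,
if each $\gamma_i^k$ has a multiplicity $\mu_i$ and a stability type independent
of $k$, these can be kept along the curve. It suffices to apply Lemma~\ref{csl}
also to the functions $\partial_u^{\,j}\delta_i(u_i,\lambda)$, $1\leq j\leq\mu_i$.

For two examples, put $\rho=x^2+y^2$, let $A(\rho,\lambda)$ be analytic with
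$A(\rho,0)\equiv0$, and consider
$$
\dot x=-y+xA,\qquad \dot y=x+yA,\qquad \Pi=\R^2\setminus\{0\}.
$$
Since $\dot\rho=2\rho A$, the limit cycles are the circles given by the isolated
positive zeros of $A(\cdot,\lambda)$.

\medskip
\noindent\textbf{Example 1.} Let $A=F(\lambda)^2+G(\lambda)^2(\rho-1)^2$, where
$F$ and $G$ are arbitrary analytic germs vanishing at $0$. There is one limit cycle
if $F(\lambda)=0$ and $G(\lambda)\neq0$, and none otherwise. For this family
Theorem~\ref{main} is precisely the curve selection lemma for the set
$\{F=0,\ G\neq0\}$. So every proof of the theorem contains a curve selection, and
section~\ref{proof} shows that nothing more is needed.

\medskip
\noindent\textbf{Example 2.} Let $A=\lambda_1f(\rho)-\lambda_2$ with
$f(\rho)=\rho+\sin\rho^2$. The real solutions of $f(\rho)=c$ lie in $[c-1,c+1]$, so
they are finite in number. This number tends to infinity as $c\to+\infty$, because
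$f-c$ changes sign between consecutive extrema of $\sin\rho^2$ in
$[c-\frac12,c+\frac12]$. The lines $\lambda=(\varepsilon,c\varepsilon)$ then show
that $\Cycl(\Pi,X_\lambda)=\infty$. On the other hand, along a non-constant
analytic curve we have
$$
A=\varepsilon^k\bigl(c_1f(\rho)-c_2+O(\varepsilon)\bigr),\qquad (c_1,c_2)\neq(0,0).
$$
By Rolle's theorem the cyclicity along the curve is at most the number of positive
zeros of $c_1f-c_2$, counted with multiplicity, which is finite. Hence the
finiteness assumption in Theorem~\ref{main} cannot be dropped, at least for
unbounded annuli.

\medskip
Our argument relies on the analyticity of the return map. It does not apply to a
saddle loop on the boundary of $\Pi$, for which \cite[Theorem~2]{gav} gives a
separate upper bound. Nor does it tell which curves are extremal. For that question
the Bautin ideal remains the natural tool, see \cite{cd,fgx}.

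\end{document}
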